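\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
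\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A sharp criterion for global bifurcation]{A sharp criterion for global bifurcation from an orbit of solutions of the Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a gradient elliptic system on a ball, with Neumann boundary conditions and a potential invariant under a compact Lie group. An isolated critical orbit of the potential, possibly degenerate and of any isotropy type, gives a family of constant solutions. We determine exactly when the isotropy group, the Brouwer index of the orbit and the kernel of the linearisation force a global bifurcation from this family. In every other case we construct a system with no global bifurcation. For non-degenerate orbits we also prove a dichotomy: either every potential with the given Hessian has a bifurcating continuum, or a generic one has none.
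\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of the system
\begin{equation}\label{eq:main}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda\nabla F(u)&\text{in } B^N,\\
\frac{\partial u}{\partial\nu}&=&0&\text{on } S^{N-1},
\end{array}\right.
\end{equation}
on the unit ball of $\bR^N$, $N\geq2$. The potential $F\colon\bR^m\to\bR$ is invariant under a compact Lie group $\Gamma$. A critical orbit $\Gamma(u_0)$ of $F$ consists of constant solutions for every $\lambda$. A global bifurcation occurs at a level $\lambda_0$ if a continuum of other solutions leaves this family at $\lambda_0$ and is unbounded or comes back at another level.

Three objects are attached to the problem at a level $\lambda_0\neq0$:
\begin{itemize}
\item the isotropy group $H$ of $u_0$;
\item the Brouwer index $d$ of $\nabla F$ on the space normal to the orbit;
\item the space $\cV$ of solutions of the linearised system with mean value zero, which is a representation of $H\times SO(N)$.
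\end{itemize}

Go\l\k{e}biewska, Kluczenko and Stefaniak \cite{GKS} considered a non-degenerate orbit with $H=\{e\}$. They obtained a global bifurcation when $SO(N)$ acts nontrivially on $\cV$ or $\dim\cV$ is odd; these are their conditions (C1) and (C2). Non-cooperative systems were treated in \cite{GS}. In \cite{GRS} the group $H$ is arbitrary, the orbit is non-degenerate, and the criterion is that $\dim\cV^H$ be odd. Degenerate orbits with $d\neq0$ and $H=\{e\}$ were studied in \cite{GKS2}. Stefaniak \cite{Ste} considered a possibly degenerate fixed point of a torus action with nonzero equivariant degree. These later papers allow a more general dependence on $\lambda$, and other domains. None of these works shows that its hypotheses on $\cV$ are needed.

Here we find a condition on $(H,d,\cV)$ which is both necessary and sufficient for all systems with these data to bifurcate globally (Theorem \ref{th:main}). Nothing is assumed about the isotropy group or about degeneracy. In particular, a global bifurcation occurs whenever
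\begin{equation}\label{eq:simple}
\begin{gathered}
d\neq0,\text{ and either $\dim\cV$ is odd}\\
\text{or the identity component of $H\times SO(N)$ acts nontrivially on $\cV$.}
\end{gathered}
\end{equation}
For connected $H$ this is the whole answer. For disconnected $H$ the answer can depend on the value of $d$ and on the position of $H$ in $\Gamma$.

The counterexamples in Theorem \ref{th:main} may need many components. In Theorems \ref{th:fixed} and \ref{th:generic} we prescribe $\bR^m$ and the Hessian as well. They show, in particular, that at a nonzero level where (C1) and (C2) fail, a generic potential in the setting of \cite{GKS} has no bifurcating continuum at all.

For sufficiency we use the equivariant gradient degree \cite{Geba,Ryb} and the argument of Rabinowitz \cite{Rab}, as do the papers above. The difficulty is that the degree of an orbit is induced from its isotropy group, and induction is not injective. Lemma \ref{lem:ind} overcomes this. As for necessity, abstract gradient equations without a bifurcating branch go back to B\"ohme \cite{Boh} and Takens \cite{Tak}, and Ize \cite{Ize} studied which linear parts force bifurcation for all nonlinearities. We use a cancellation lemma for critical orbits, which is a form of the Hopf type theorem of Bart\l omiejczyk and Nowak-Przygodzki \cite{BN}. Our task is to realise the cancellation by an autonomous local potential with the parameter entering as in \eqref{eq:main}.

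Section \ref{sec:prel} sets up the problem. Section \ref{sec:main} contains the theorems and their proofs, and Section \ref{sec:ill} gives examples. The properties of the degree and the cancellation lemma are in the Appendix.

\subsection{Notation}
Representations are orthogonal, and $S(E)$ is the unit sphere of $E$. For a compact Lie group $G$, $(U(G),+,\star)$ is the Euler ring, $\bI$ is its unit, and $[X]\in U(G)$ is the class of a compact $G$-manifold $X$. We put $\fs(E)=\bI-[S(E)]$. The usual Euler characteristic gives a ring homomorphism $\chi\colon U(G)\to\mathbb Z$. For a closed subgroup $G'\subset G$, the additive map $\Ind_{G'}^G\colon U(G')\to U(G)$ sends $[G'/L]$ to $[G/L]$. The equivariant degree of $\nabla\varphi$ near a compact isolated set $C$ of critical points is written $\deg_G(\varphi,C)$. The symbol $\int$ denotes the mean value over $B^N$, and $\bar u=\int u$.

\section{Preliminaries}\label{sec:prel}

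Let $\bR^m$ be a $\Gamma$-representation. Our assumptions are:
\begin{enumerate}
\item[(A1)] $F\in C^2(\bR^m)$ and $|\nabla^2F(u)|\leq a+b|u|^q$, where $q>0$ and $(N-2)q<4$;
\item[(A2)] $F$ is $\Gamma$-invariant;
\item[(A3)] $\Gamma(u_0)$ is an isolated critical orbit of $F$.
\end{enumerate}
Put
\[
H=\Gamma_{u_0},\quad A=\nabla^2F(u_0),\quad \bW=(T_{u_0}\Gamma(u_0))^\perp,\quad \cG=\Gamma\times SO(N),\quad \cH=H\times SO(N).
\]
Let $d$ be the Brouwer index at $u_0$ of the gradient of $F|_{u_0+\bW}$. The orbit is \emph{non-degenerate} if $A|_\bW$ is invertible, and then $d=\pm1$. Fix a tubular neighbourhood
\[
\cU=\{\gamma(u_0+s)\colon\gamma\in\Gamma,\ s\in\bW,\ |s|<r_0\}\cong\Gamma\times_H\{s\in\bW\colon|s|<r_0\}.
\]
It does not depend on $F$.

We give $\bH=H^1(B^N,\bR^m)$ the norm $\|u\|^2=|\bar u|^2+\int|\nabla u|^2$. Then $\bH=\bR^m\oplus\bH_\perp$, where $\bH_\perp$ consists of the functions with mean zero. Weak solutions of \eqref{eq:main} are the critical points of the $\cG$-invariant functional
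\[
\Phi(u,\lambda)=\tfrac12\int|\nabla u|^2-\lambda\int F(u),
\]
whose gradient is a completely continuous perturbation of the identity.

\subsection{Linear equation}
Let $\bV_{-\Delta}(\beta)$ and $\bV_A(\alpha)$ be the eigenspaces of the Neumann Laplacian and of $A$. The solutions in $\bH_\perp$ of the linearised system form the $\cH$-representation
\[
\cV(\lambda)=\bigoplus_{\beta=\lambda\alpha>0}\bV_{-\Delta}(\beta)\otimes\bV_A(\alpha).
\]
Its elements take values in $\operatorname{im}A\subset\bW$. The set $\Lambda=\{\lambda\colon\cV(\lambda)\neq0\}$ is closed and discrete, and $0\notin\Lambda$.

\begin{Definition}
Let $N$ and $\Gamma$ be fixed. If (A1)--(A3) hold and $\lambda_0\in\Lambda$, the type of $(F,u_0,\lambda_0)$ is the triple $(H,d,\cV)$, where $\cV=\cV(\lambda_0)$ is taken up to equivalence of $\cH$-representations.
\end{Definition}

We say that $F_n\to F$ \emph{tamely} if $F_n\to F$ in $C^2_{loc}$ and (A1) holds with common constants.

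\begin{Lemma}\label{lem:compact}
Let $F_n\to F$ tamely and let $(u_n,\lambda_n)$ be a bounded sequence of solutions for the potentials $F_n$. Then a subsequence converges to a solution $(u,\lambda)$ for $F$. If $u$ is constant and $w_n=u_n-\bar u_n\neq0$, then a subsequence of $w_n/\|w_n\|$ converges to a solution $\theta\in\bH_\perp$ of the Neumann problem $-\Delta\theta=\lambda\nabla^2F(u)\theta$.
\end{Lemma}

\begin{proof}
We may assume that $\lambda_n\to\lambda$ and that $u_n\to u$ weakly in $\bH$ and strongly in $L^{q+2}$. Then $\nabla F_n(u_n)\to\nabla F(u)$ in $L^{(q+2)/(q+1)}$, and the equation gives convergence in $\bH$. For $k\in\bH_\perp$ we have
\[
\langle w_n,k\rangle=\lambda_n\int(\nabla F_n(u_n)-\nabla F_n(\bar u_n),k)=\lambda_n\int(A_nw_n,k),
\]
where $A_n$ is the average of $\nabla^2F_n$ over the segment from $\bar u_n$ to $u_n$. If $u$ is constant, then $A_n\to\nabla^2F(u)$ in $L^{(q+2)/q}$. Divide by $\|w_n\|$ and use the compact embedding again.
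\end{proof}

\subsection{Global bifurcation from the orbit}
Put $\cT_\lambda=\Gamma(u_0)\times\{\lambda\}$ and $\cT=\Gamma(u_0)\times\bR$. Let $\cN$ be the set of solutions outside $\cT$. Denote by $\cC(\lambda_0)$ the union of the components of $cl(\cN)\cup\cT_{\lambda_0}$ which meet $\cT_{\lambda_0}$.

\begin{Definition}
A global bifurcation occurs at $\lambda_0$ if $\cC(\lambda_0)$ is unbounded or meets $\cT\setminus\cT_{\lambda_0}$.
\end{Definition}

By Lemma \ref{lem:compact} and (A3), $cl(\cN)$ can meet $\cT_\lambda$ only if $\lambda\in\Lambda\cup\{0\}$. At $\lambda_0=0$ a global bifurcation always occurs, because $\bR^m\times\{0\}\subset cl(\cN)$. So the parity condition (C3) of \cite{GKS} is not needed, and from now on $\lambda_0\in\Lambda$.

An \emph{enclosure} is a bounded open set $\cD\supset\cT_{\lambda_0}$ in $\bH\times\bR$ such that $\partial\cD\cap\cN=\emptyset$ and $cl(\cD)\cap\cT_\lambda=\emptyset$ for all $\lambda\in(\Lambda\cup\{0\})\setminus\{\lambda_0\}$. An enclosure contains $\cC(\lambda_0)$, so it rules out a global bifurcation. Conversely, if there is no global bifurcation, then $\cC(\lambda_0)$ is compact. By Whyburn's separation lemma (see \cite{Rab}), each of its neighbourhoods then contains a $\cG$-invariant enclosure.

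\begin{Lemma}\label{lem:index}
There is $\fa\in U(\cH)$ with $\chi(\fa)=d$, of the form $\fs(E)$ if the orbit is non-degenerate, with the following properties.
\begin{enumerate}
\item If there is no global bifurcation at $\lambda_0$, then $\Ind_\cH^\cG(\fa\star[S(\cV)])=0$.
\item If in addition $\bar u\in\cU$ for all $(u,\lambda)\in\cC(\lambda_0)$, then $\fa\star[S(\cV)]=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the slice $\{u_0+s+w\colon s\in\bW,\ |s|<r_0,\ w\in\bH_\perp\}$. It is transversal to the $\Gamma$-orbits, so critical points of $\Phi$ restricted to it are solutions. For $\lambda\notin\Lambda\cup\{0\}$ join this restriction linearly to
\[
-\lambda F(u_0+s)+\tfrac12\int\big(|\nabla w|^2-\lambda(Aw,w)\big).
\]
Along the homotopy the $w$-gradient is an invertible linear map of $w$ plus $o(\|w\|)$ as $(s,w)\to0$. Hence critical points near $u_0$ have $w=0$, and then $s=0$. The $\cH$-degree of the restriction at $u_0$ is therefore
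\[
i(\lambda)=\deg_\cH(-\lambda F|_{u_0+\bW},u_0)\star\fs\Big(\bigoplus_{0<t<1}\cV(t\lambda)\Big).
\]
For $\lambda_\pm=(1\pm\delta)\lambda_0$ with small $\delta>0$ this gives $i(\lambda_-)-i(\lambda_+)=i(\lambda_-)\star[S(\cV)]$. Put $\fa=\pm i(\lambda_-)$, with the sign for which $\chi(\fa)=d$. In the non-degenerate case $\fa$ has the stated form, as $-\fs(E)=\fs(E\oplus\bR)$.

Let $\cD$ be an invariant enclosure and $Z=(cl(\cN)\cup\cT_{\lambda_0})\cap\cD$. The set $Z$ is compact and meets $\cT$ only in $\cT_{\lambda_0}$. Its sections at $\lambda_\pm$ have degree zero, because they become empty as $\lambda$ moves away from $\lambda_0$. Invariance of the degree, applied to $Z\cup\cT$ between $\lambda_-$ and $\lambda_+$, shows that the orbit has the same $\cG$-degree at these two levels. By property (D3) in the Appendix, this is (1). In case (2) choose $\cD\subset\{\bar u\in\cU\}$ and repeat the argument on the slice with the $\cH$-degree.
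\end{proof}

\section{Main results}\label{sec:main}

For a type $(H,d,\cV)$ consider the conditions:
\begin{enumerate}
\item[(G1)] the identity component of $H\times SO(N)$ acts nontrivially on $\cV$;
\item[(G2)] $\Ind_H^\Gamma(\fa\star[S(\cV)])\neq0$ for every $\fa\in U(H)$ with $\chi(\fa)=d$.
\end{enumerate}
We call $\cV$ \emph{even} if (G1) fails and $\dim\cV^L$ is even for every closed subgroup $L\subset H$. If (G1) fails, then $H$ acts on $\cV$ through a finite group, so $[S(\cV)]\in U(H)$ is determined by the numbers $\chi(S(\cV^L))$. In that case $\cV$ is even if and only if $[S(\cV)]=0$.

\begin{Theorem}\label{th:main}
Let $(H,d,\cV)$ be the type of some triple $(F,u_0,\lambda_0)$. The following are equivalent:
\begin{enumerate}
\item a global bifurcation occurs for every triple of this type, on every $\Gamma$-representation $\bR^m$;
\item $d\neq0$, and (G1) or (G2) holds.
\end{enumerate}
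The same equivalence holds within the class of non-degenerate orbits, if in (G2) one takes only elements $\fa=\fs(E)$, where $E$ is an $H$-representation.
\end{Theorem}

Recall from \cite{GKS} that a pair $(\Gamma,H)$ is admissible if closed subgroups of $H$ which are conjugate in $\Gamma$ are conjugate in $H$. Equivalently, $\Ind_H^\Gamma$ is injective.

\begin{Corollary}\label{cor:main}
Assume (A1)--(A3) and let $\lambda_0\in\Lambda$.
\begin{enumerate}
\item If \eqref{eq:simple} holds, then a global bifurcation occurs at $\lambda_0$.
\item If $H$ is connected, the type forces a global bifurcation if and only if \eqref{eq:simple} holds.
\item Among non-degenerate orbits with $(\Gamma,H)$ admissible, the type forces a global bifurcation if and only if $\cV$ is not even.
\end{enumerate}
\end{Corollary}

\subsection{Sufficiency}

\begin{Lemma}\label{lem:ind}
Let $G'$ be a closed subgroup of a compact Lie group $G$, and let $\fa\in U(G')$ satisfy $\chi(\fa)\neq0$. Let $E$ be a $G'$-representation which has odd dimension, or on which the identity component acts nontrivially. Then $\Ind_{G'}^G(\fa\star[S(E)])\neq0$.
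\end{Lemma}

\begin{proof}
Fix a bi-invariant metric on $G$ and a maximal torus $T$ of $G'$, of dimension $r$. Define an additive map $\psi\colon U(T)\to\bR$ by $\psi(T/S)=1/\vol(S)$ if $\dim S=r-1$, and $\psi(T/S)=0$ otherwise. The volume of a finite group is its order. By restriction, $\psi$ is also defined on $U(G')$.

Let $p\colon X\to Y$ be an equivariant fibre bundle of closed $T$-manifolds whose fibres have Euler characteristic $c$. Then
\begin{equation}\label{eq:bundle}
\psi(X)=c\,\psi(Y)+\sum_C\chi(C)\,\psi(p^{-1}(y_C)),
\end{equation}
where $C$ runs over the components of $Y^T$ and $y_C\in C$. This follows by summing over the equivariant cells of $Y$, since $\psi(T/S')=\chi(S/S')\psi(T/S)$ whenever $S'\subset S\neq T$. Applied to products, \eqref{eq:bundle} gives
\begin{equation}\label{eq:leibniz}
\psi(\fa\star\fa')=\chi(\fa)\psi(\fa')+\psi(\fa)\chi(\fa').
\end{equation}

We claim that for $L\subset G'$ the numbers $\chi(G'/L)$ and $\psi(G'/L)$ depend only on $L$ as a Lie group with a metric. After conjugating in $G'$, let $T_L\subset T$ be a maximal torus of $L$. Put $w_L=\chi(L/T_L)=|N_L(T_L)/T_L|$. Then $\chi(G'/L)$ equals $w_{G'}/w_L$ if $T_L=T$, and $0$ otherwise. For $\psi$ there are three cases.
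\begin{itemize}
\item If $\dim T_L<r-1$, then $\psi(G'/L)=0$.
\item If $\dim T_L=r-1$, apply \eqref{eq:bundle} to $G'/T_L\to G'/L$ and to $G'/T_L\to G'/T$. This gives
\[
w_L\,\psi(G'/L)=\psi(G'/T_L)=w_{G'}/\vol(T_L).
\]
\item If $T_L=T$, apply \eqref{eq:bundle} to $G'/T\to G'/L$. The $T$-fixed points of $G'/L$ are the finitely many cosets $nL$ with $n\in N_{G'}(T)$, and conjugation by $n$ is an isometry of $T$. Thus
\[
\psi(G'/T)=w_L\,\psi(G'/L)+(w_{G'}/w_L)\,\psi(L/T).
\]
\end{itemize}
This proves the claim. Subgroups conjugate in $G$ are isometrically isomorphic. Hence both $\chi$ and $\psi$ vanish on the kernel of $\Ind_{G'}^G$.

If $\dim E$ is odd, then $\chi(\fa\star[S(E)])=2\chi(\fa)\neq0$. Otherwise $T$ acts nontrivially, and $E$ is the sum of the even-dimensional space $E^T$ and of planes $E_1,\dots,E_k$, $k\geq1$, with $S(E_j)=T/S_j$. By \eqref{eq:leibniz}, applied first to $\fs(E)=\prod_j(\bI-[T/S_j])$,
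\[
\psi(\fa\star[S(E)])=\chi(\fa)\sum_{j=1}^k\frac1{\vol(S_j)}\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, $(2)\Rightarrow(1)$]
Suppose that $d\neq0$ and that there is no global bifurcation. Lemma \ref{lem:index} gives $\Ind_\cH^\cG(\fa\star[S(\cV)])=0$, so (G1) fails by Lemma \ref{lem:ind}. Since $\cG\times_\cH X=\Gamma\times_HX$ as $\Gamma$-spaces, restricting the same equality to $\Gamma$ shows that (G2) fails. In the non-degenerate case it fails for an element $\fs(E)$.
\end{proof}

\subsection{A finite-dimensional model}
Replacing $(F,\lambda)$ by $(\lambda_0F,\lambda/\lambda_0)$, we take $\lambda_0=1$ in the remaining proofs.

Let $K$ and $U\neq0$ be representations of a compact Lie group $G$. Let $g\in C^2(K\times U)$ be invariant, with $\nabla_vg(x,0)=0$. Denote by $\Sigma(g)$ the set of all $(x,v,\mu)\in K\times U\times\bR$ such that
\[
\nabla_xg(x,v)=0,\qquad\nabla_vg(x,v)=\mu v,
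\]
and such that, if $v=0$, the number $\mu$ is an eigenvalue of $\nabla_v^2g(x,0)$. If $g_n\to g$ in $C^2_{loc}$, then limits of points of $\Sigma(g_n)$ lie in $\Sigma(g)$; when $0\neq v_n\to0$, divide the second equation by $|v_n|$. In particular $\Sigma(g)$ is closed.

Let $X\subset K$ be an isolated critical orbit of $g(\cdot,0)$. We say that $g$ \emph{closes up at} $X$ if $\Sigma(g)$ has a compact, relatively open, invariant subset $\Sigma_0$ with
\[
\Sigma_0\cap\{v=0\}=X\times\{0\}\times\{0\}.
\]
A sufficiently thin invariant open neighbourhood $\cO$ of $\Sigma_0$ is then bounded and satisfies
\begin{gather}
\partial\cO\cap\Sigma(g)=\emptyset,\label{eq:O1}\\
(x,0,\mu)\in cl(\cO),\ \nabla_xg(x,0)=0\quad\Longrightarrow\quad x\in X,\ |\mu|<\tfrac12.\label{eq:O2}
\end{gather}
Condition \eqref{eq:O1} persists under small perturbations in $C^2_{loc}$. So closing up is preserved by small invariant perturbations whose $2$-jet vanishes on $\{v=0\}$.

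\begin{Lemma}\label{lem:close}
Let $X$ be an isolated critical orbit of an invariant $f\in C^2(K)$. Let $\pi\colon K\to\operatorname{End}(U)$ be smooth and equivariant, and suppose that for $x$ near $X$ the map $\pi(x)$ is an orthogonal projection with nonzero kernel. Put
\[
g_0(x,v)=f(x)+\tfrac12|\pi(x)v|^2,\qquad M=K\times S(U),
\]
and $C=\{(x,\theta)\in X\times S(U)\colon\pi(x)\theta=0\}$. Assume that all orbit type strata $M_{(L)}/G$ are connected and that $\deg_G(g_0|_M,C)=0$. Then $g_0+R$ closes up at $X$ for some invariant $R\in C_c^2(K\times(U\setminus\{0\}))$.
\end{Lemma}

\begin{proof}
Let $(x,v,\mu)\in\Sigma(g_0)$, with $x$ near $X$ and $|\mu|<\frac12$. Then $\mu$ is an eigenvalue of $\pi(x)$, so $\mu=0$ and $\pi(x)v=0$. Hence $\nabla f(x)=0$. This part of $\Sigma(g_0)$ is therefore the cone $\{(x,t\theta,0)\colon(x,\theta)\in C,\ t\geq0\}$.

For any $g$, the points of $\Sigma(g)$ with $|v|=t>0$ are the critical points of $(x,\theta)\mapsto g(x,t\theta)$ on $M$, together with their Lagrange multipliers. Thus $g_0(x,t\theta)$, $1\leq t\leq3$, restricted to a neighbourhood of $C$, is an otopy (see Subsection \ref{sub:cancel}). Concatenate it with the otopy of Lemma \ref{lem:cancel}. We obtain an otopy $h$ over $[1,4]$ which equals $g_0(x,t\theta)$ for $t\leq2$ and whose compact critical set $Z(h)$ misses $t=4$.

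Regard $h$ as a function of $(x,v)=(x,t\theta)$. Take an invariant cut-off function $\kappa$, equal to $1$ near $Z(h)\cap\{t\geq2\}$ and compactly supported in the part of the domain of $h$ where $1<t<4$. Put $R=\kappa(h-g_0)$. Then $g_0+R$ equals $g_0$ for $|v|\leq2$ and equals $h$ near $Z(h)$. For $\Sigma_0$ take the part $t\leq1$ of the cone together with the points of $\Sigma(g_0+R)$ over $Z(h)$.
\end{proof}

From now on $K$ is a space of constant functions and $U\subset\bH_\perp$ is spanned by finitely many eigenfunctions. For a function $P$ put
\[
\widehat P(x,v)=\int P(x+v),\qquad x\in K,\ v\in U.
\]
Elements of $U$ are bounded. So if $\widehat P$ closes up, it still does after $P$ is multiplied by a radial cut-off function equal to $1$ on a large ball.

\begin{Lemma}\label{lem:real}
Let $K\oplus Y$ be a $G$-representation and let $E_1,\dots,E_l\subset Y$ be mutually orthogonal invariant subspaces. Let $U=\bigoplus_i\phi_i\otimes E_i$, where the $\phi_i$ are nonconstant radial Neumann eigenfunctions. For every invariant $R\in C_c^2(K\times(U\setminus\{0\}))$ there are invariant polynomials $Q_n$ on $K\oplus Y$, with vanishing $2$-jet along $K$, such that $\widehat Q_n\to R$ in $C^2_{loc}$.
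\end{Lemma}

\begin{proof}
Normalise $\phi_i(0)=1$ and let $\beta_i$ be the eigenvalue. Then $\phi_i(\xi)$ is the mean of $\cos(\sqrt{\beta_i}\,(\xi,\omega))$ over $\omega\in S^{N-1}$. Since $N\geq2$, we have $|\phi_i(\xi)|<1$ for $\xi\neq0$. Choose a ball around $0$ on which all $\phi_i$ are positive. Outside it $|\phi_i|\leq c_1<1$, and on a smaller ball $\phi_i\geq c_2>c_1$. Therefore, for some $c>0$,
\[
m_k:=\int\phi_1^{k_1}\cdots\phi_l^{k_l}\geq c\,c_2^{|k|}-c_1^{|k|},\qquad|k|=k_1+\dots+k_l.
\]
Fix $j\geq2$ such that $m_k>0$ whenever $|k|\geq2j$.

Identify $\sum\phi_ie_i\in U$ with $(e_1,\dots,e_l)$. If a polynomial $Q(x,e_1,\dots,e_l)$ is homogeneous of degree $k_i$ in each $e_i$, then $\widehat Q=m_kQ$. Approximate $R/\|v\|^{2j}$ in $C^2_{loc}$ by invariant polynomials $p_n$. Split $\|v\|^{2j}p_n$ into such homogeneous parts, which are invariant, and divide each by its $m_k$. The sum, composed with the orthogonal projection onto $K\oplus\bigoplus E_i$, is $Q_n$.
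\end{proof}

The next lemma relates the model to the differential equation.

\begin{Lemma}\label{lem:limit}
Let $A_0$ be a symmetric matrix and let $U\subset\bH_\perp$ be the space of solutions of the Neumann problem $-\Delta v=A_0v$ with mean zero. Let $P_n\to P$ tamely and $\eps_n\to0^+$. Let $(z_n,\mu_n)$ be a bounded sequence in $\bH\times\bR$, where $z_n$ is a nonconstant solution of the Neumann problem
\[
-(1+\eps_n\mu_n)\Delta z=A_0z+\eps_n\nabla P_n(z).
\]
Then along a subsequence $z_n\to x+v\in\ker A_0\oplus U$ and $\mu_n\to\mu$, where $(x,v,\mu)\in\Sigma(\widehat P)$.
\end{Lemma}

\begin{proof}
Convergence follows from Lemma \ref{lem:compact}. For $k\in\ker A_0\oplus U$ we have $\int\nabla z_n\cdot\nabla k=\int(A_0z_n,k)$, and so
\[
\mu_n\int\nabla z_n\cdot\nabla k=\int(\nabla P_n(z_n),k).
\]
In the limit, $\nabla_x\widehat P=0$ and $\nabla_v\widehat P=\mu v$. Suppose that $v=0$ and put $w_n=z_n-\bar z_n$. By Lemma \ref{lem:compact} we may assume that $w_n/\|w_n\|\to\theta\in S(U)$. For $k\in U$ subtract $\int(\nabla P_n(\bar z_n),k)=0$ from the right-hand side and divide by $\|w_n\|$. This gives $\nabla^2_v\widehat P(x,0)\theta=\mu\theta$.
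\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{th:main}, $(1)\Rightarrow(2)$]
First let $d=0$, and take any potential $F$ of the given type. Let $\zeta\geq0$ be a smooth invariant function which vanishes exactly on $\Gamma(u_0)$ and is constant outside a compact set. On $\bR^m\oplus\bR$ put
\[
\tilde F(u,t)=F(u)+\arctan^3t+\zeta(u)\arctan t.
\]
Then $\partial_t\tilde F\geq0$, with equality only on $\Gamma(u_0)\times\{0\}$. So this is an isolated critical orbit with index $0$ and Hessian $A\oplus0$, and the type is unchanged. For $\lambda\neq0$, integrating the last equation shows that every solution takes values in this orbit. It is then harmonic, hence constant. Thus there is no bifurcation.

Now suppose that (G1) fails, and that (G2) fails for some $\fa$. Then $\cV$ is an $H$-representation on which $SO(N)$ acts trivially. In particular there is $\beta>0$ with $\bV_{-\Delta}(\beta)=\bR\phi$, where $\phi$ is radial.

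\emph{Step 1. There is an invariant $C^2$ function $f_0$ on an $H$-representation $E$, with $0$ as its only critical point, such that $\deg_H(f_0,0)=\fa$.}
If $\fa=\fs(E)$, take $f_0=-|\cdot|^2$. In general, $\bI-\fa=[Z]$, where $Z$ is a disjoint union of orbits and of products of orbits with a closed surface of genus two. Embed $Z$ equivariantly in some $S(E)$. For small $\eta>0$ choose a smooth invariant function $\omega$ on $S(E)$ which equals $\dist(\cdot,Z)^2-\eta$ where $\dist(\cdot,Z)^2\leq2\eta$, and is positive elsewhere. Put $f_0(r\theta)=r^3\omega(\theta)$. Since $0$ is a regular value of $\omega$, the origin is the only critical point.

The critical points of $f_0+tr^2$, $0\leq t\leq1$, stay bounded. For $t=1$ they are a non-degenerate minimum at $0$ and the manifold $\frac2{3\eta}Z$, which is non-degenerate with the radial line as its negative bundle. So the degree is $\bI-[Z]=\fa$.

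\emph{Step 2. The model.}
Every closed subgroup of $\Gamma$ is an isotropy group in some representation, and every $H$-representation is contained in a $\Gamma$-representation, see \cite{Bre}. Choose a $\Gamma$-representation $K$ with a point $u_0$ of isotropy $H$, such that the normal space to $X=\Gamma(u_0)$ at $u_0$ is $E\oplus E'$. Choose a $\Gamma$-representation $Y$ containing an $H$-subrepresentation $Y_0\cong\cV$. We may take each of $K$ and $Y$ to be a sum of $n=\dim\Gamma+2$ copies of one representation. Put $U=\phi\otimes Y$.

For small $(e,e')\in E\oplus E'$ and $x=\gamma(u_0+e+e')$, let $f(x)=f_0(e)+|e'|^2$, and let $\pi(x)$ be the orthogonal projection of $Y$ onto $\gamma Y_0^\perp$. Extend $f$ and $\pi$ to $K$ by an invariant cut-off. With the notation of Lemma \ref{lem:close}, properties (D1)--(D3) give
\[
\deg_\Gamma(g_0|_M,C)=\Ind_H^\Gamma(\fa\star[S(\cV)])=0.
\]

We check that the strata are connected. Let $L$ be an isotropy group of $M$ and $\Omega=(K\oplus U)^L$. Points of $\Omega$ with larger isotropy lie in the subspaces $(K\oplus U)^{\gamma L'\gamma^{-1}}$, where $L'$ represents one of finitely many larger orbit types and $\gamma L'\in(\Gamma/L')^L$. These subspaces are proper, so they have codimension at least $n$ in $\Omega$. They form finitely many smooth families, each with at most $\dim\Gamma$ parameters. Their union thus has codimension at least $2$, and so does $\Omega\cap\{v=0\}$. The rest of $\Omega$ is connected and maps onto $M_{(L)}/\Gamma$.

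We have $g_0=\widehat P_0$ for $P_0(x+y)=f(x)+\frac\beta2|\pi(x)y|^2$. By Lemmas \ref{lem:close} and \ref{lem:real} there is an invariant polynomial $Q$, with vanishing $2$-jet along $K$, such that $\widehat P_0+\widehat Q$ closes up at $X$. Let $P$ be $P_0+Q$, cut off outside a large ball. Choose $\cO$ satisfying \eqref{eq:O1} and \eqref{eq:O2} for $g=\widehat P$.

\emph{Step 3. The system.}
On $\bR^m=K\oplus Y$ put
\[
F_\eps(x+y)=\tfrac\beta2|y|^2+\eps P(x+y),
\]
with small $\eps>0$. Since $|\nabla_yP|\leq\mathrm{const}\,|y|$, all critical points lie in $K$. Hence $X$ is an isolated critical orbit. The Hessian at $u_0$ is
\[
\eps\nabla^2f(u_0)\oplus\beta(Id+\eps\pi(u_0)).
\]
So the Brouwer index is $\chi(\fa)=d$, and $\cV(1)=\phi\otimes Y_0\cong\cV$. Thus $(F_\eps,u_0,1)$ has the required type. The orbit is non-degenerate when $f_0=-|\cdot|^2$. In a neighbourhood of $1$ independent of $\eps$, the set $\Lambda$ contains at most the points $1$ and $(1+\eps)^{-1}$.

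Let $\Pi$ be the orthogonal projection of $\bH$ onto $K\oplus U$, and put
\[
\cD_\eps=\{(z,(1+\eps\mu)^{-1})\colon(\Pi z,\mu)\in\cO,\ \|z-\Pi z\|<1\}.
\]
On $\partial\cD_\eps$ we have $(\Pi z,\mu)\in\partial\cO$ or $\|z-\Pi z\|=1$. By Lemma \ref{lem:limit} and \eqref{eq:O1}, this boundary contains no nonconstant solution for small $\eps$. By \eqref{eq:O2}, constant solutions in $cl(\cD_\eps)$ lie in $X$ and have $|\mu|<\frac12$. So $\cD_\eps$ is an enclosure, and there is no global bifurcation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $d\neq0$ and $\dim\cV$ is odd, then (G2) holds by Lemma \ref{lem:ind}. This gives (1). If $H$ is connected, (G1) fails and $\dim\cV$ is even, then $[S(\cV)]=0$. This gives (2). Statement (3) holds because $\Ind_H^\Gamma$ is injective and the elements $\fs(E)$ are invertible.
\end{proof}

\subsection{Systems with a prescribed Hessian}
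We now keep $\bR^m$, $u_0$ and $A$ fixed. Write $\bW=K\oplus Y$, where $K=\ker A\cap\bW$ and $Y=\operatorname{im}A$. Near the origin the equation $\nabla_yF(u_0+x+y)=0$ defines $y=y(x)$. The \emph{reduced germ}
\[
f(x)=F(u_0+x+y(x))-F(u_0)
\]
is $H$-invariant and of class $C^2$. Its $2$-jet at $0$ vanishes, and $0$ is an isolated critical point with Brouwer index $d\cdot\operatorname{sign}\det A|_Y$.

\begin{Theorem}\label{th:fixed}
Assume (A1)--(A3) and let $\lambda_0\in\Lambda$. Suppose that $\cV$ is even, or that $d=0$ and $H$ acts trivially on $K$. Then there is a potential on $\bR^m$ satisfying (A1)--(A3) for which no global bifurcation occurs at $\lambda_0$, and which has Hessian $A$ at $u_0$ and reduced germ $\eps\rho^2f(\cdot/\rho)$ for some $\eps,\rho>0$. Its set $\cC(\lambda_0)$ can be placed in any given neighbourhood of $\cT_{\lambda_0}$.
\end{Theorem}

Let $\cX$ be the Banach space of invariant functions $Q\in C^2(\bR^m)$ with bounded Hessian and vanishing $2$-jet at $u_0$, normed by $\sup|\nabla^2Q|$.

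\begin{Theorem}\label{th:generic}
Assume (A1)--(A3), let the orbit be non-degenerate, and let $\lambda_0\in\Lambda$.
\begin{enumerate}
\item If $\cV$ is not even, then a global bifurcation occurs at $\lambda_0$, or $\cC(\lambda_0)$ contains a solution with $\bar u\notin\cU$.
\item If $\cV$ is even, then for all $Q$ in a dense $G_\delta$ subset of $\cX$ the potential $F+Q$ has $\cC(\lambda_0)=\cT_{\lambda_0}$.
\end{enumerate}
\end{Theorem}

Both proofs insert a small copy of a model near the orbit. For an $H$-invariant $P\in C_c^2(\bW)$ and small $\rho>0$, define $P^\rho(\gamma(u_0+s))=\rho^2P(s/\rho)$ on $\cU$, and $P^\rho=0$ elsewhere.

\begin{Lemma}\label{lem:insert}
Let $F_0$ satisfy (A1) and (A2), with $\nabla F_0(u_0)=0$ and $\nabla^2F_0(u_0)=A$. Let $P$ be as above, with vanishing $2$-jet at $0$. Suppose that $\widehat P$, defined on $K\times\cV$, closes up at $\{0\}$, and let $\cO$ satisfy \eqref{eq:O1} and \eqref{eq:O2}. Let $\Pi$ be the orthogonal projection onto $K\oplus\cV$. Then there are $\eps_n,\rho_n\to0^+$ such that $\eps_nP^{\rho_n}\to0$ in $\cX$, and the potential $F_n=F_0+\eps_nP^{\rho_n}$ has no nonconstant solution on the boundary of the open set
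\begin{multline*}
\cD_n=\big\{\big(\gamma(u_0+\rho_nz),(1+\eps_n\mu)^{-1}\big)\colon\gamma\in\Gamma,\ z\in\bW\oplus\bH_\perp,\\
(\Pi z,\mu)\in\cO,\ \|z-\Pi z\|<1\big\}.
\end{multline*}
\end{Lemma}

\begin{proof}
By the slice theorem there is a smooth map $\tau$ from a neighbourhood of $0\in\bR^m$ to $\bW$ with $u_0+z\in\Gamma(u_0+\tau(z))$. It satisfies $\tau(0)=0$, and $D\tau(0)$ is the orthogonal projection $p$ onto $\bW$. Hence $\nabla^2P^\rho$ is bounded uniformly in $\rho$, and
\[
\rho^{-2}P^\rho(u_0+\rho z)=P(\tau(\rho z)/\rho)\longrightarrow P(pz)\quad\text{in }C^2_{loc}.
\]
By (A1), $|\nabla^2F_0(u_0+\rho z)-A|\leq\omega(\rho)(1+|z|^q)$, where $\omega(\rho)\to0$ as $\rho\to0$. Choose $\eps_n,\rho_n\to0^+$ with $\omega(\rho_n)/\eps_n\to0$. Then
\[
\rho_n^{-2}\big(F_n(u_0+\rho_nz)-F_0(u_0)\big)=\tfrac12(Az,z)+\eps_nP_n(z),
\]
where $P_n\to P\circ p$ tamely.

For large $n$ the set $\cD_n$ lies in the tube $\{\bar u\in\cU\}$. As $\cO$ is $H$-invariant, $\cD_n$ is open, and its boundary points have $(\Pi z,\mu)\in\partial\cO$ or $\|z-\Pi z\|=1$. Suppose that infinitely many $\partial\cD_n$ contain nonconstant solutions. By invariance we may take $\gamma=e$. Lemma \ref{lem:limit} gives a limit $x+v$ with $x\in\ker A\cap\bW=K$ and $v\in\cV$. Then $z_n-\Pi z_n\to0$, so $(x,v,\mu)\in\partial\cO\cap\Sigma(\widehat P)$. This contradicts \eqref{eq:O1}. It remains to discard finitely many $n$.
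\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Extend the germ $f$ to an invariant function in $C_c^2(K)$. We first find an invariant $P$ on $\bW$ such that $P(x+y)-f(x)$ has vanishing $2$-jet along $K$, and $\widehat P$ closes up at $\{0\}$.

\emph{Case 1: $\cV$ is even.} The points of $S(\cV)$ with isotropy $L$ are obtained from $S(\cV^L)$ by removing finitely many subspaces of codimension at least $2$. So the strata are connected. The zero function on $S(\cV)$ has degree $[S(\cV)]=0$. Apply Lemmas \ref{lem:close} and \ref{lem:real} with the zero space in place of $K$ and with $\pi=0$. We obtain an invariant polynomial $Q(y)=O(|y|^3)$ such that $\widehat Q$ closes up. Put $P(x+y)=f(x)+Q(y)$. Then $\Sigma(\widehat P)=(\nabla f)^{-1}(0)\times\Sigma(\widehat Q)$, so $\widehat P$ closes up.

\emph{Case 2: $d=0$ and $H$ acts trivially on $K$.} Apply Lemma \ref{lem:cancel} to $f$ near $0$, with the trivial group, and cut off as in Lemma \ref{lem:close}. We obtain a $C^2$ function $f_t(x)$ on $K\times\bR$, equal to $f(x)$ outside a compact subset of $K\times(0,\infty)$, and an open set $O\subset K\times\bR$ such that:
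\begin{itemize}
\item $O\cap\{t\leq0\}=B\times(-\infty,0]$, where $B$ is a small ball around $0$;
\item $O\cap\{t\geq0\}$ is bounded;
\item $|\nabla f_t(x)|$ is bounded away from zero on $\partial O$.
\end{itemize}
For $\delta>0$ put $P(x+y)=f_{\delta\log|y|}(x)$. This equals $f(x)$ for $|y|\leq1$. If $v=\|v\|\theta\neq0$ and $t=\delta\log\|v\|$, then
\[
|\nabla_x\widehat P(x,v)-\nabla f_t(x)|\leq\mathrm{const}\int\min\big\{1,\delta\big|\log|\theta|\big|\big\}.
\]
Each $\theta\in S(\cV)$ is real analytic, so it vanishes only on a null set. By Dini's theorem the right-hand side tends to $0$ with $\delta$, uniformly in $\theta$. For small $\delta$, therefore, $\nabla_x\widehat P\neq0$ on the boundary of the bounded open set
\[
\{(x,v)\colon v\neq0,\ (x,\delta\log\|v\|)\in O\}\cup(B\times\{0\}).
\]
Take for $\Sigma_0$ the part of $\Sigma(\widehat P)$ over this set. Since $\widehat P=f(x)$ for small $v$, we have $\mu=0$ there. So $\Sigma_0$ is compact and $\widehat P$ closes up.

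In both cases cut $P$ off outside a large ball. Apply Lemma \ref{lem:insert} to a compactly supported $F_0$ with $F_0(\gamma(u_0+s))=\frac12(As,s)$ for small $s$. A constant solution in $cl(\cD_n)$ corresponds to $z=x+y$ with $Ay+\eps_n\nabla P(x+y)=0$. Since $|\nabla_yP|\leq\mathrm{const}\,|y|$, we get $y=0$ for large $n$, and then $x=0$ by \eqref{eq:O2}. Thus $F_n$ satisfies (A3) and has the stated Hessian and reduced germ. The sets $\cD_n$ shrink to $\cT_1$, so they are enclosures for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
(1) If both conclusions fail, Lemma \ref{lem:index} gives $\fs(E)\star[S(\cV)]=0$, so $[S(\cV)]=0$. Then (G1) fails by Lemma \ref{lem:ind}, and $\cV$ is even.

(2) If $Q_n\to Q$ in $\cX$, then $F+Q_n\to F+Q$ tamely. Since $A|_\bW$ is invertible, a fixed neighbourhood of $\Gamma(u_0)$ contains no other critical point of $F+Q_n$ for large $n$. Let $\cX_k$ be the set of $Q$ for which $F+Q$ has an enclosure inside the $\frac1k$-neighbourhood of $\cT_1$.

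The set $\cX_k$ is open. Indeed, let $\cD$ be an enclosure for $F+Q$, let $Q_n\to Q$, and suppose that $F+Q_n$ has a solution in $\partial\cD\setminus\cT$. By Lemma \ref{lem:compact} a subsequence of these solutions converges to a solution in $\partial\cD$. The limit must lie in $\cT_\lambda$ with $\lambda\notin\Lambda\cup\{0\}$. By the same lemma the solutions are eventually constant. They then lie in $\cT$, a contradiction.

The set $\cX_k$ is dense. Indeed, here $K=0$. Apply Lemma \ref{lem:insert} to $F_0=F+Q$ and to the function $P$ of Case 1 above, cut off outside a large ball. The sets $\cD_n$ shrink to $\cT_1$, so for large $n$ their closures contain no constant solution outside $\cT$. Hence they are enclosures.

By Baire's theorem $\bigcap_k\cX_k$ is dense, and $\cC(1)=\cT_1$ for each of its elements.
\end{proof}

\begin{Remark}
By Theorem \ref{th:fixed}, the criterion in Corollary \ref{cor:main}(3) remains exact when $\bR^m$ and $A$ are prescribed. So does \eqref{eq:simple} when $H$ is connected and acts trivially on $K$, even if the reduced germ is also prescribed up to rescaling. This covers all isolated orbits with $H=\{e\}$. For other isotropy groups, data finer than the type can force a global bifurcation, through Lemma \ref{lem:index} or as in \cite{Ste}. We do not determine exactly when they do.
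\end{Remark}

\section{Illustration}\label{sec:ill}

In Examples 2 and 3 we take $N=2$, and $\beta$ is the square of the first positive zero of $J_0'$. This eigenvalue is simple and its eigenfunction is radial.

\medskip
\noindent\textbf{Example 1.}
Let $\Gamma=SO(3)$ act by conjugation on traceless symmetric $3\times3$ matrices, and let $u_0\neq0$ have a double eigenvalue. Then $H\cong O(2)$ and $\bW=\bR\oplus\bR^2$, where $SO(2)$ rotates the plane. Either (G1) holds or $\dim\cV=1$. So if the orbit is isolated and $d\neq0$, for instance at a local extremum, a global bifurcation occurs at every $\lambda_0\in\Lambda$. If only the plane contributes to $\cV$, then $\cV^H=0$ and the parity criterion of \cite{GRS} does not apply.

\medskip
\noindent\textbf{Example 2.}
Let $m=2$, $u_0=0$, $A=Id$ and $\lambda_0=\beta$, so that $\cV\cong\bR^2$. If $\Gamma\subset O(2)$ is infinite or contains a reflection, a global bifurcation occurs for every potential. If $\Gamma$ is a finite group of rotations, possibly trivial, then $\cV$ is even. For a generic potential no continuum then bifurcates at $\beta$.

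\medskip
\noindent\textbf{Example 3.}
Let $H=\{\operatorname{diag}(\pm1,\pm1)\}$ and $\cV\cong E_1\oplus E_2$, the sum of the two coordinate lines, with $SO(2)$ acting trivially. Let $L_i$ be the kernel of the action on $E_i$.

Suppose that $\Gamma=H$. Then $\chi(S(\cV)^{L_1})=2$ and $\chi(X^{L_1})\equiv\chi(X)\pmod 2$ for every $X$, so (G2) holds for odd $d$. For even $d$ it fails with $\fa=\frac d2[H/\{\pm Id\}]$. Thus the type forces a global bifurcation exactly when $d$ is odd.

Now let $\Gamma$ be the symmetry group of the square, in which $L_1$ and $L_2$ are conjugate. The same $H$ and $\cV$ occur for $F(t,y)=\frac12|y|^2-\frac14(t^2-1)^2$, $y\in\bR^2$, at $u_0=(1,0)$ and $\lambda_0=\beta$, where $\Gamma\setminus H$ changes the sign of $t$. We have
\[
\fs(E_1)\star[S(\cV)]=\fs(E_1)-\fs(E_2)=[H/L_2]-[H/L_1],
\]
and this element induces to zero. So there is a system with a non-degenerate orbit of this type and no global bifurcation. By Theorem \ref{th:generic}(1), its bifurcating continuum nevertheless contains solutions with mean value outside $\cU$.

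\section{Appendix}

\subsection{The Euler ring and the degree}
The group $U(G)$ is free abelian on the classes $[G/L]$, one for each conjugacy class of closed subgroups. The class $[X]$ is the alternating sum of the equivariant cells of $X$, and $[X]\star[Y]=[X\times Y]$, see \cite{tD}. One has $\fs(E\oplus E')=\fs(E)\star\fs(E')$, and $\fs(E)$ is invertible \cite{GR1}.

Let $\varphi$ be an invariant function on a $G$-manifold. Let $C$ be a compact invariant set of critical points which is open in the critical set. The degree $\deg_G(\varphi,C)\in U(G)$ is defined by perturbing $\varphi$ near $C$ to an invariant Morse function. It has the following properties, see \cite{Geba,GR2}.
\begin{enumerate}
\item[(D1)] It is additive in $C$, multiplicative for sums of functions of separate variables, and invariant under otopies. The number $\chi(\deg_G(\varphi,C))$ is the Brouwer degree.
\item[(D2)] If $C$ is a non-degenerate critical manifold with negative bundle $\xi$, then $\deg_G(\varphi,C)=[C]-[S(\xi)]$.
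\item[(D3)] The degree of an invariant function on $G\times_{G'}M$ is induced from the $G'$-degree of its restriction to $M$.
\end{enumerate}
Property (D3) follows from (D2), since invariant Morse functions on the two spaces correspond to each other; compare \cite[Section 2]{GKS2}. By (D2), the degree also involves only orbit types present near $C$. The degree extends to gradients which are completely continuous perturbations of the identity \cite{Ryb}.

\subsection{Cancellation of critical orbits}\label{sub:cancel}
An \emph{otopy} over $[t_0,t_1]$ is an invariant $C^2$ function $h$ on an open invariant subset of $M\times[t_0,t_1]$ such that $Z(h)=\{(x,t)\colon d_xh=0\}$ is compact. Only the germ of $h$ along $Z(h)$ matters. Two otopies with matching end germs can be concatenated, after a change of parameter which makes them stationary near the junction.

The following lemma is a version of the theorem of \cite{BN}. We prove it in the form used above.

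\begin{Lemma}\label{lem:cancel}
Let $M$ be a $G$-manifold without boundary and with finitely many orbit types, such that all $M_{(L)}/G$ are connected. Let $\varphi$ be an invariant $C^2$ function on an open invariant subset, with compact critical set of degree zero. Then an otopy joins $\varphi$ to a function without critical points.
\end{Lemma}

\begin{proof}
A small linear homotopy makes $\varphi$ smooth.

First let $G$ be trivial, and make $\varphi$ a Morse function. It has as many critical points of even index as of odd index. Since only germs matter, a critical point can be moved along a path avoiding the others, and its germ can be deformed to any Morse germ of the same index. The family $\pm(x_1^3-tx_1)$, plus a non-degenerate quadratic form in the other variables, creates or cancels two points of consecutive indices.

If $\dim M\geq2$, a point of index $i\leq\dim M-2$ can be exchanged for one of index $i+2$: create a pair of indices $i+1,i+2$ and cancel the pair $i,i+1$. So any two points of opposite parity cancel. If $\dim M=1$, cancel adjacent points of different indices. If $\dim M=0$, there are no critical points.

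Now let $G$ be arbitrary. Suppose that the critical set lies in the open set $M_\cF$ of points with orbit type in $\cF$, where $\cF$ is a set of orbit types of $M$ closed under passing to smaller ones. We use induction on $|\cF|$. Let $(L)$ be maximal in $\cF$. Then $M'=M_{(L)}$ is a closed submanifold of $M_\cF$, and for an invariant metric $\nabla\varphi$ is tangent to it. Choose a relatively compact invariant open set $\Omega\subset M'$ which contains the critical points lying in $M'$ and has closure in the domain of $\varphi$.

Use tubular coordinates $(s,z)$, with $s\in cl(\Omega)$ and $z$ a normal vector, $|z|\leq\eta$. Let $0\leq\kappa\leq1$ be a cut-off function equal to $1$ near $0$ and to $0$ on $[\eta/2,\infty)$. Remove the compact set $\{s\in\partial\Omega,\ |z|\leq\eta\}$ from the domain. Put
\[
h_t=\varphi+t\kappa(|z|)\big(\varphi(s,0)+|z|^2-\varphi\big)
\]
in the tube over $\Omega$, and $h_t=\varphi$ elsewhere. Lift $\nabla(\varphi|_{M'})$ horizontally by a metric connection. The lift preserves $|z|$, so the derivative of $h_t$ along it is a convex combination of the derivatives of $\varphi$ and of $\varphi(s,0)$. For small $\eta$ both are positive near the removed set. Hence $h$ is an otopy.

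The critical set of $h_1$ has two compact parts. One lies in $M'$, and near it $h_1=\varphi(s,0)+|z|^2$. The other lies in $M_\cF\setminus M'$, and its degree does not involve $[G/L]$. By (D2), the degree of the first part is $k[G/L]$, where $k$ is the ordinary degree of the function induced on the connected manifold $M'/G$. Thus $k=0$.

Cancel the critical points on $M'/G$ as above. Lift this otopy to $M'$ and add $|z|^2$, in a tube thin enough to avoid the second part. Only the second part remains. It has degree zero, so the induction hypothesis applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} P. Bart\l omiejczyk, P. Nowak-Przygodzki, \emph{The Hopf type theorem for equivariant gradient local maps}, J. Fixed Point Theory Appl. 19 (2017); arXiv:1510.00235.

\bibitem{Boh} R. B\"ohme, \emph{Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme}, Math. Z. 127 (1972), 105--126.

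\bibitem{Bre} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{tD} T. tom Dieck, \emph{Transformation Groups}, de Gruyter, 1987.

\bibitem{Geba} K. G\k{e}ba, \emph{Degree for gradient equivariant maps and equivariant Conley index}, in: Topological Nonlinear Analysis II, Birkh\"auser, 1997, 247--272.

\bibitem{GKS} A. Go\l\k{e}biewska, J. Kluczenko, P. Stefaniak, \emph{Bifurcations from the orbit of solutions of the Neumann problem}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1709.02586.

\bibitem{GKS2} A. Go\l\k{e}biewska, J. Kluczenko, P. Stefaniak, \emph{Bifurcations from degenerate orbits of solutions of nonlinear elliptic systems}, arXiv:2107.00408.

\bibitem{GR1} A. Go\l\k{e}biewska, S. Rybicki, \emph{Global bifurcations of critical orbits of $G$-invariant strongly indefinite functionals}, Nonlinear Anal. 74 (2011), 1823--1834.

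\bibitem{GR2} A. Go\l\k{e}biewska, S. Rybicki, \emph{Equivariant Conley index versus degree for equivariant gradient maps}, Discrete Contin. Dyn. Syst. Ser. S 6 (2013), 985--997.

\bibitem{GRS} A. Go\l\k{e}biewska, S. Rybicki, P. Stefaniak, \emph{Connected sets of solutions of symmetric elliptic systems}, Nonlinear Anal. 202 (2021); arXiv:1911.12632.

\bibitem{GS} A. Go\l\k{e}biewska, P. Stefaniak, \emph{Global bifurcation index of critical orbit of strongly indefinite functional}, arXiv:1809.09950.

\bibitem{Ize} J. Ize, \emph{Necessary and sufficient conditions for multiparameter bifurcation}, Rocky Mountain J. Math. 18 (1988), 305--337.

\bibitem{Rab} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Ryb} S. Rybicki, \emph{Degree for equivariant gradient maps}, Milan J. Math. 73 (2005), 103--144.

\bibitem{Ste} P. Stefaniak, \emph{Global bifurcation of solutions to elliptic systems with system and domain symmetries}, arXiv:2510.20462.

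\bibitem{Tak} F. Takens, \emph{Some remarks on the B\"ohme--Berger bifurcation theorem}, Math. Z. 129 (1972), 359--364.

\end{thebibliography}

\end{document}
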